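\documentclass[12pt,letterpaper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Ooguri-Vafa-like smoothing for the resolved conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alim, Saha and Tulli showed that the instanton corrected hyperk\"ahler structure of the resolved conifold differs from the Ooguri-Vafa structure by forms that are smooth across the singular fiber. Quoting the extension theorem for the Ooguri-Vafa space, they deduced that it extends wherever its K\"ahler forms stay non-degenerate. We give a short proof which does not assume that extension theorem. The K\"ahler forms of the conifold geometry, of the Ooguri-Vafa space and of flat $\CC^2$ come from scalar potentials by one linear formula. The three potentials have the same distributional Laplacian, so by Weyl's lemma they differ by smooth functions.
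\end{abstract}

\tableofcontents

\section{Introduction}

The construction of Gaiotto, Moore and Neitzke \cite{GMN} uses BPS indices to correct the semi-flat hyperk\"ahler (HK) metric on a torus bundle. The corrected metric is expected to extend over singular fibers where the semi-flat one breaks down \cite[Section 7]{Nei}. The model for this behavior is the Ooguri-Vafa space \cite{OV,GW}, which has a single pair of BPS charges. Building on \cite{CT}, Alim, Saha and Tulli \cite{AST} gave an example with infinitely many charges, associated to the resolved conifold. Their main theorem says that it is smoothed in the same way as the Ooguri-Vafa space.\\

The proof in \cite[Section 3.3]{AST} subtracts the Ooguri-Vafa forms and then quotes their extension from \cite[Proposition 3.2]{GW}. Most of the work lies in the quoted step, because the forms are given by Bessel series whose terms are singular on the fiber in question. The usual treatment has three stages:
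\begin{itemize}
\item Poisson resummation turns the Gibbons-Hawking function into a regularized sum over point charges.
\item The limit of the connection at the fiber is determined, and a singular gauge transformation continues the circle bundle and its connection across it.
\item The remaining point is filled in by comparison with the flat or Taub-NUT metric.
\end{itemize}
See \cite[Section 3]{GW}, \cite[Section 4.1]{GMN} and the account in \cite[Section 2.2]{Tul}. Garza \cite{Gar} and Fredrickson and Zimet \cite{FZ} prove extension theorems within the twistor formalism, the latter for a much wider class of model geometries.\\

Our approach is to work with a primitive $\Phi$ of the Gibbons-Hawking function. It determines both that function and the connection, and the K\"ahler forms depend linearly on it. The analysis in the three stages above is then replaced by one observation, Lemma \ref{key}: $\Phi$ has the same Laplacian as the corresponding function for flat $\CC^2$. This handles the whole singular fiber at once, node included. We need only Weyl's lemma, standard fundamental solutions and the Fourier series of the sawtooth function.\\

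The geometric ingredients are not new. The description of $\CC^2$ by the Hopf map is the basic example of the Gibbons-Hawking ansatz \cite{GH,GW}, and the primitive $\Phi$ belongs to the Legendre transform construction of \cite{HKLR}. The series $\Phi_0$ below appears in Zhao's action-angle coordinates on the Ooguri-Vafa space \cite[Section 3]{Zha}. Gluing a domain of $\CC^2$ to itself is a standard way to produce a pinched torus \cite{VN}. Splitting off the charges $\pm\beta+n\delta$ with $n\neq0$, and cancelling $n$ against $-n$, is the idea of \cite{AST}. Our contribution is the comparison of the primitives as distributions.\\

\textbf{Outline of the paper and statement of the main result:}\\

In Section \ref{geometry} we recall the K\"ahler forms $\omega_\alpha$ of the resolved conifold and $\omega_\alpha^\ov$ of the Ooguri-Vafa space with cutoff $\Lambda=\frac{i}{2\pi}$, and we express them through potentials. They live on a torus bundle over a punctured strip with coordinate $t$. In Section \ref{smoothing} we prove the following.\\

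\textbf{Theorem} \ref{main}: We have $\omega_\alpha=\omega_\alpha^\ov+\eta_\alpha$ for $\alpha=1,2,3$, where $\eta_\alpha$, $\omega_\alpha^\ov$ and $\omega_\alpha$ all extend smoothly over a pinched torus at $t=0$. The HK structure of the resolved conifold extends smoothly over every point of this fiber where the $\omega_\alpha$ are non-degenerate, and the node is such a point.\\

We also obtain the values of $\eta_\alpha$ at $t=0$. One convention needs care. We glue the torus bundle using twisted characters, as in \cite{GMN,FZ}, whereas \cite{AST} drops the twist for simplicity. The local formulas and the statements about $\eta_\alpha$ are the same for both gluings, but the twist is needed for the Ooguri-Vafa space itself to extend (Remark \ref{twist}). The conjecture of \cite{AST} on the conformal limit is a separate matter and is not treated here.

\section{The instanton corrected geometry and its potential}\label{geometry}

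\subsection{The K\"ahler forms}

We use the following data, taken from \cite[Sections 2.3, 3.2 and 3.3]{AST}.

\begin{itemize}
\item Base: $S:=\{t=x+iy\in\CC \;|\; |x|<\frac12\}$ and $S^\times:=S\setminus\{0\}$.

\item Couplings: the multivalued functions on $S^\times$
\begin{equation}
\tau:=\frac{1}{2\pi i}\log(1-e^{2\pi it})-t\,,\qquad
\tau^\ov:=\frac{1}{2\pi i}\log\frac{t}{\Lambda}=\frac{1}{2\pi i}\log(-2\pi it)\,,
\end{equation}
continued together from the branches whose logarithms are real on $i\RR_{>0}$. The function $(1-e^{2\pi it})/(-2\pi it)$ is holomorphic without zeros on $S$ and equals $1$ at $t=0$. Hence
\begin{equation}\label{sigma}
\sigma:=\tau-\tau^\ov\quad\text{is holomorphic on $S$, and}\quad\sigma(0)=0\,.
\end{equation}

\item Torus bundle: $\cM\to S^\times$ has fiber coordinates $s:=\theta_\beta/2\pi$ and $\psi:=\theta_{\beta^\vee}/2\pi$ in $\RR/\ZZ$. The charges have monodromy $\beta^\vee\to\beta^\vee+\beta$, and twisted characters satisfy $\theta_{\beta^\vee+\beta}=\theta_{\beta^\vee}+\theta_\beta+\pi$. An anti-clockwise loop around $t=0$ therefore acts by
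\begin{equation}\label{monodromy}
\psi\to\psi+s+\tfrac12\,,\qquad \tau\to\tau+1\,,\qquad\tau^\ov\to\tau^\ov+1\,.
\end{equation}
We write $\widetilde\cM$ for the $\ZZ$-cover on which $s$ is real valued.

\item Instanton terms: fix the flavor angle $\theta_\delta$, and for $n\in\ZZ$ put $\vartheta_n:=2\pi s-n\theta_\delta$ and $r_n:=|t-n|$. With $K_\nu$ the modified Bessel functions, let
\begin{equation}
\begin{split}
V_n&:=\frac1\pi\sum_{m>0}\cos(m\vartheta_n)K_0(2\pi mr_n)\,,\\
A_n&:=\frac1\pi\sum_{m>0}\sin(m\vartheta_n)\,r_nK_1(2\pi mr_n)\,\dd\arg(t-n)\,.
\end{split}
\end{equation}
These are $V_n^{\rm inst}$ and $A_n^{\rm inst}$ of \cite{AST}, with the terms $\pm m$ combined.
\end{itemize}

\begin{dfn}
The K\"ahler forms associated to the resolved conifold are the real $2$-forms on $\cM$ given by
\begin{equation}\label{forms}
\begin{split}
\omega_1+i\omega_2&=\dd t\wedge(\dd\psi-\tau\,\dd s+A-iV\dd s)\,,\\
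\omega_3&=(\im\tau+V)\,\dd x\wedge\dd y+\dd s\wedge(\dd\psi+A)\,,
\end{split}
\end{equation}
where $V:=\sum_{n\in\ZZ}V_n$ and $A:=\sum_{n\in\ZZ}A_n$. They define an HK structure $(N,g_N,\omega_1,\omega_2,\omega_3)$, not necessarily positive definite, on the open set $N\subset\cM$ where they are non-degenerate (see Remark \ref{GH}). The Ooguri-Vafa forms $\omega_\alpha^\ov$ are obtained by replacing $(\tau,V,A)$ with $(\tau^\ov,V_0,A_0)$.
\end{dfn}

In \cite{AST} the curve $\im\tau=0$ is also removed from the base. It stays away from $t=0$ and plays no role here.

\subsection{The K\"ahler forms in terms of potentials}

We record a triple of real $2$-forms as the pair $\omega=(\omega_1+i\omega_2,\,\omega_3)$. Let $*$ and $\Delta=\partial_x^2+\partial_y^2+\partial_s^2$ be the Hodge star and the Laplacian of $\RR^3$ with oriented coordinates $(x,y,s)$.

\begin{dfn}
For a real function $\chi$, defined locally on $\widetilde\cM$, and a real function $\Phi(t,s)$, called the potential, we set
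\begin{equation}
\omega[\chi,\Phi]:=\big(\dd t\wedge\dd(\chi-i\Phi),\;\;\dd s\wedge\dd\chi+*\dd\Phi\big)\,.
\end{equation}
\end{dfn}

This expression is linear in $(\chi,\Phi)$. Our potentials are built from
\begin{equation}\label{Phin}
\Phi_n:=\sum_{m>0}\frac{\sin(m\vartheta_n)}{\pi m}\,\frac{K_0(2\pi mr_n)}{2\pi}\,,\qquad h:=\sum_{n\neq0}\Phi_n\,.
\end{equation}
Recall that $K_0$ is positive, decreasing and exponentially decaying, and that $K_0'=-K_1$. Moreover, if $\delta_\CC$ is the Dirac mass at $t=0$ and $\mu>0$, then
\begin{equation}\label{green}
(\mu^2-\partial_x^2-\partial_y^2)\frac{K_0(\mu|t|)}{2\pi}=\delta_\CC\,,\qquad
\int_\CC\frac{K_0(\mu|t|)}{2\pi}\,\dd x\,\dd y=\frac1{\mu^2}\,.
\end{equation}
So each term of $\Phi_n$ is harmonic for $t\neq n$. For $t\in S$ and $n\neq0$ the $m$-th term is bounded by $K_0(\pi m|n|)$, which is summable over $(m,n)$. Thus $h$ is a uniformly convergent sum of harmonic functions on all of $S\times\RR$. It is therefore harmonic there, and may be differentiated termwise. The same holds for $\Phi_0$ on $\{t\neq0\}$, where its series converges locally uniformly.

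\begin{prop}\label{potentials}
Let $\chi:=\psi-s\re\tau^\ov$ and $\Phi^\ov:=s\im\tau^\ov+\Phi_0$. Then
\begin{equation}
\omega^\ov=\omega[\chi,\Phi^\ov]\,,\qquad
\omega-\omega^\ov=\omega[-s\re\sigma,\;s\im\sigma+h]\,.
\end{equation}
\end{prop}

\begin{proof}
For $f(t)$ holomorphic, the Cauchy-Riemann equations say that $*\dd\im f=\dd s\wedge\dd\re f$. Hence
\begin{equation}\label{holpart}
\omega[-s\re f,\;s\im f]=\big(-f\,\dd t\wedge\dd s,\;\;\im f\,\dd x\wedge\dd y\big)\,.
\end{equation}
Next, put $A_\Phi:=\partial_y\Phi\,\dd x-\partial_x\Phi\,\dd y$. Since $\dd t\wedge\dd y=i\,\dd t\wedge\dd x$, we have
\begin{equation}\label{instpart}
\omega[0,\Phi]=\big(\dd t\wedge(A_\Phi-i\partial_s\Phi\,\dd s),\;\;\partial_s\Phi\,\dd x\wedge\dd y+\dd s\wedge A_\Phi\big)\,.
\end{equation}
Finally, $\partial_s\Phi_n=V_n$ and $A_{\Phi_n}=-r_n\partial_{r_n}\Phi_n\,\dd\arg(t-n)=A_n$. So \eqref{forms} is the sum of $\omega[\psi,0]$, of \eqref{holpart} with $f=\tau$, and of \eqref{instpart} with $\Phi=\Phi_0+h$. For $\omega^\ov$ take $f=\tau^\ov$ and $\Phi=\Phi_0$ instead.
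\end{proof}

\begin{rem}\label{GH}
This also shows why $N$ is HK. With $H:=\im\tau+V$ and $\Theta:=\dd\psi-\re\tau\,\dd s+A$, formula \eqref{forms} reads $\omega_1=\dd x\wedge\Theta+H\,\dd y\wedge\dd s$, and cyclically in $(x,y,s)$. Hence $N=\{H\neq0\}$, and the $\omega_\alpha$ are the fundamental forms of an almost hyper-Hermitian structure with metric $g_N=H(|\dd t|^2+\dd s^2)+H^{-1}\Theta^2$. They are closed because the potentials are harmonic. An almost hyper-Hermitian structure with closed fundamental forms is HK \cite[Lemma 6.8]{Hit}.
\end{rem}

\section{Smoothing by comparison with flat space}\label{smoothing}

\subsection{The flat model and the singular fiber}\label{flatsection}

Write $r:=|t|$ and $\rho:=\sqrt{r^2+s^2}$, and let $\phi:=2\pi\re\tau^\ov+\frac\pi2$, which is a branch of $\arg t$. The monodromy \eqref{monodromy} adds $\pi$ to both $\phi/2$ and $2\pi\chi$. Therefore
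\begin{equation}\label{z}
z_1:=\sqrt{\rho+s}\;e^{i(\phi/2+2\pi\chi)}\,,\qquad z_2:=\sqrt{\rho-s}\;e^{i(\phi/2-2\pi\chi)}
\end{equation}
are single valued on $\widetilde\cM$. We recover $(t,s)$ from them by the Hopf map
\begin{equation}
p:\CC^2\to\CC\times\RR\,,\qquad p(z_1,z_2):=\big(z_1z_2,\;\tfrac12(|z_1|^2-|z_2|^2)\big)\,,
\end{equation}
and $\chi\in\RR/\ZZ$ parametrizes the circle $p^{-1}(t,s)$. Thus \eqref{z} identifies $\widetilde\cM$ with $p^{-1}(S^\times\times\RR)$.

\begin{lem}\label{flat}
Let $\Phi^\fl:=\frac1{4\pi}\log|z_1/z_2|=\frac1{4\pi}\operatorname{arsinh}(s/r)$. Then $\omega[\chi,\Phi^\fl]$ is the flat HK triple
\begin{equation}
\omega^\fl:=\Big(\frac{i}{2\pi}\,\dd z_1\wedge\dd z_2,\;\;\frac{i}{4\pi}(\dd z_1\wedge\dd\bar z_1+\dd z_2\wedge\dd\bar z_2)\Big)\,.
\end{equation}
\end{lem}

\begin{proof}
The first components agree because $t=z_1z_2$ and $\chi-i\Phi^\fl=\frac1{4\pi i}\log(z_1/z_2)$. For the second, $\partial_s\Phi^\fl=\frac{1}{4\pi\rho}$ and $r\partial_r\Phi^\fl=-\frac{s}{4\pi\rho}$ give $*\dd\Phi^\fl=\frac1{4\pi}\dd\rho\wedge\dd\phi$, while by \eqref{z}
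\[
\omega_3^\fl=\frac1{4\pi}\sum_{j=1,2}\dd|z_j|^2\wedge\dd\arg z_j=\dd s\wedge\dd\chi+\frac1{4\pi}\dd\rho\wedge\dd\phi\,.\qedhere
\]
\end{proof}

To add the singular fiber we put back the coordinate axes. Let $X:=p^{-1}(S\times(-1,1))\subset\CC^2$. On $X_+:=X\cap\{s>0\}$ we have global coordinates $(t,s,\arg z_1)$, since $|z_1|^2=\rho+s>0$ and $z_2=t/z_1$. Likewise $(t,s,\arg z_2)$ are global coordinates on $X_-:=X\cap\{s<0\}$. The deck transformation $s\to s+1$ changes $2\pi\chi$ by $\frac\pi2-\phi$. It thus maps $X_-$ to $X_+$ by
\begin{equation}
(t,\,s,\,\arg z_2)\longmapsto\big(t,\;s+1,\;\arg z_1=\tfrac\pi2-\arg z_2\big)\,,
\end{equation}
and this formula defines a diffeomorphism $X_-\to X_+$ including the points with $t=0$.

\begin{dfn}
$\overline\cM$ is the manifold obtained from $X$ by gluing $X_-$ to $X_+$ with this map.
\end{dfn}

It is Hausdorff: two points are either separated by $s\in\RR/\ZZ$, or lie in a common slab $|s-s_0|<\frac12$ with $|s_0|\leq\frac12$, which embeds as an open set. The map $(t,s):\overline\cM\to S\times\RR/\ZZ$ is smooth, and the dense open set $\{t\neq0\}$ is $\cM$. The fiber $t=0$ consists of two discs meeting at the origin and glued to each other away from it. It is a pinched torus whose node is $z=0$.

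\subsection{Comparison of the potentials}

\begin{lem}\label{key}
The function $h_0:=\Phi^\ov-\Phi^\fl$ extends to a harmonic function on $\CC\times(-1,1)$.
\end{lem}

\begin{proof}
Weyl's lemma says that a distribution annihilated by $\Delta$ is a smooth function. So it suffices to show that both potentials are locally integrable on $\CC\times(-1,1)$ and solve
\begin{equation}\label{source}
-\Delta\Phi=\tfrac12\sgn(s)\,\delta_\CC\,.
\end{equation}

By \eqref{green}, the series for $\Phi_0$ converges in $L^1(\CC\times(-1,1))$, so we may apply $\Delta$ termwise. Using \eqref{green} again, together with $\im\tau^\ov=-\frac1{2\pi}\log(2\pi r)$, we get
\[
-\Delta\Phi^\ov=\Big(s+\sum_{m>0}\frac{\sin(2\pi ms)}{\pi m}\Big)\delta_\CC\,.
\]
The sawtooth series converges in $L^2(-1,1)$ to $\frac12\sgn(s)-s$, which gives \eqref{source}.

The function $\Phi^\fl$ has only a logarithmic singularity along $t=0$, and $\partial_s\Phi^\fl=\frac1{4\pi\rho}$ is the fundamental solution of $-\Delta$ on $\RR^3$. Hence for $\Phi=\Phi^\fl$ the two sides of \eqref{source} have the same $s$-derivative, namely the Dirac mass at the origin. Their difference is independent of $s$ and odd in $s$, so it vanishes.
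\end{proof}

\subsection{The smoothing theorem}

\begin{thm}\label{main}
Let $\eta_\alpha:=\omega_\alpha-\omega_\alpha^\ov$ for $\alpha=1,2,3$.
\begin{itemize}
\item[(i)] The $\eta_\alpha$ are pullbacks by $(t,s)$ of smooth forms on $S\times\RR/\ZZ$, and so extend smoothly over $t=0$. If $\theta_\delta=0$, then with $U:=\sum_{n\neq0}V_n|_{t=0}$,
\begin{equation}\label{values}
(\eta_1+i\eta_2)|_{t=0}=-\frac{i}{2\pi}\,U\,\dd t\wedge\dd\theta_\beta\,,\qquad
\eta_3|_{t=0}=\frac i2\,U\,\dd t\wedge\dd\bar t\,.
\end{equation}
\item[(ii)] The forms $\omega_\alpha^\ov$ and $\omega_\alpha$ extend smoothly to $\overline\cM$.
\item[(iii)] The HK structure $(N,g_N,\omega_1,\omega_2,\omega_3)$ extends smoothly over all points of the fiber $t=0$ at which the $\omega_\alpha$ are non-degenerate. The node is one of these points.
\end{itemize}
\end{thm}

\begin{rem}
The comparison in \cite{AST} is made at $\theta_\delta=0$, and \eqref{values} is what the proof there obtains. The separate expressions for $\eta_1$ and $\eta_2$ displayed there add up to the same $\eta_1+i\eta_2$, but treat $\dd t$ as real. The real forms are $\eta_1|_{t=0}=U\,\dd y\wedge\dd s$ and $\eta_2|_{t=0}=U\,\dd s\wedge\dd x$.
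\end{rem}

\begin{proof}
(i) By Proposition \ref{potentials}, $\eta$ is the sum of \eqref{holpart} with $f=\sigma$ and \eqref{instpart} with $\Phi=h$. Both are smooth on $S\times\RR/\ZZ$, and the first vanishes at $t=0$ by \eqref{sigma}. If $\theta_\delta=0$, then $\Phi_n(-t,s)=\Phi_{-n}(t,s)$, so $h$ is even in $t$. At $t=0$ we then have $A_h=0$ and $\partial_sh=U$, which gives \eqref{values}.

(ii) By Proposition \ref{potentials}, Lemma \ref{flat} and linearity, on $X\cap\{t\neq0\}$ we have
\begin{equation}\label{final}
\omega^\ov=\omega^\fl+p^*\omega[0,h_0]\,,\qquad\omega=\omega^\fl+p^*\big(\omega[0,h_0]+\eta\big)\,.
\end{equation}
The right-hand sides are smooth on all of $X$, by Lemma \ref{key} and (i). They are compatible with the gluing for $t\neq0$, and hence everywhere by continuity.

(iii) Let $\overline N\subset\overline\cM$ be the open set where the $\omega_\alpha$ are non-degenerate. It contains $N$ as a dense subset. View bilinear forms as maps from vectors to covectors. On $N$ the complex structures and the metric are given by $I_3=\omega_2^{-1}\omega_1$, its cyclic permutations, and $g_N=-\omega_3I_3$. These formulas define smooth invertible tensors on $\overline N$. The symmetry of $g_N$, the quaternion relations, $\omega_\alpha=g_NI_\alpha$ and $\nabla I_\alpha=0$ persist by continuity. Finally, $\dd p$ vanishes at the origin, so \eqref{final} gives $\omega=\omega^\fl$ at the node.
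\end{proof}

\section{Some closing remarks}

We end with two comments on the statement of the theorem. Neither is used in its proof.

\begin{rem}\label{twist}
The bundle $\mathcal N$ of untwisted characters used in \cite{AST} has monodromy \eqref{monodromy} without the $\frac12$. It agrees with $\cM$, together with all the forms, over the strip cut along $i\RR_{\leq0}$. Part (i) and its proof hold on $\mathcal N$ word for word. The deduction that the HK structure extends over the non-degenerate points is also independent of the gluing, given any extension on which $t$, $s$ and the $\omega^\ov_\alpha$ are smooth.

However, the Ooguri-Vafa space of \cite{GW}, which is the extension invoked in \cite{AST}, is glued like $\cM$. Indeed, on $\mathcal N$ the coordinate $\chi\in\RR/\ZZ$ is single valued for $0<s<1$, and the Ooguri-Vafa connection form is $\dd\chi-r\partial_r\Phi^\ov\,\dd\phi$. By Lemma \ref{key}, $r\partial_r\Phi^\ov\to-\frac1{4\pi}$ as $r\to0$. The holonomy around small circles about $t=0$ thus tends to $-1$, so the untwisted circle bundle with its connection does not extend. The compensating shift of $\theta_{\beta^\vee}$ by $\pi$ already appears in \cite[Section 4.1]{GMN}.
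\end{rem}

\begin{rem}
The non-degeneracy condition in (iii) cannot be dropped. Take $\theta_\delta=0$. On $X_+$ we have
\[
\omega_3\wedge\omega_3=\frac H\pi\,\dd x\wedge\dd y\wedge\dd s\wedge\dd\arg z_1\,,\qquad
H=\frac1{4\pi\rho}+\im\sigma+\partial_s(h_0+h)\,,
\]
so $H(0,s)\to+\infty$ as $s\to0^+$. On the other hand, \cite[8.526]{GR} gives
\[
\sum_{m>0}(-1)^mK_0(mu)=\tfrac12\big(\gamma+\log(u/\pi)\big)+o(1)\qquad\text{as }u\to0^+\,,
\]
where $\gamma$ is Euler's constant. At $s=\frac12$ the function $\im\tau+V_0$ therefore tends to $(\gamma-\log\pi)/2\pi<0$ as $t\to0$. Each $V_n(0,\frac12)$ with $n\neq0$ is negative too, being an alternating series with decreasing terms and negative first term. Hence $H(0,\frac12)<0$, and the forms degenerate somewhere on the singular fiber.

The same computation applies to $\omega^\ov$ with this cutoff, so its Gibbons-Hawking function is not positive along the whole fiber, as it is in the setting of \cite{GW}. The proof of (ii) above needs no positivity.
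\end{rem}

\end{document}
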